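# A short proof of the tight conditions for variable selection in high-dimensional Gaussian white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comminges and Dalalyan determined when the relevant variables of a smooth function can be identified from noisy observations in very high dimension. We give a short, self-contained proof of both halves of their result, with the same estimator and the same conditions and with slightly better error bounds. The upper bound follows from one Laplace transform, evaluated at two opposite points. The lower bound follows from the Cauchy–Schwarz inequality and the law of large numbers. It uses neither Fano's lemma nor the saddle-point method, because the least favorable functions are built so that their constraints hold by symmetry. The construction also gives the exact constant in the logarithmic threshold for the number of relevant variables.

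## 1. Introduction

In many data sets a response is recorded together with a very large number $d$ of variables, of which at most $d^*$ influence it. When no parametric model is available, a basic question is which triplets $(d^*,d,n)$, with $n$ the sample size, allow these variables to be identified.

Lafferty and Wasserman [11] and Bertin and Lecué [1] obtained consistent procedures for bounded $d^*$ and $d$ at most logarithmic in $n$. Comminges and Dalalyan [4], extending their conference paper [3], showed that much more is possible and located the limits. In Gaussian white noise, $\log d$ may be of order $n$ when $d^*$ is fixed, while $d^*$ may be of order $\log n$ when $d$ is polynomial in $n$. Neither order can be improved. These conclusions rest on a sufficient condition [4, Theorem 1] and its converse [4, Theorem 2].

The converse is the harder half. Its proof places random signs on the Fourier coefficients indexed by a Euclidean ball of $\mathbb Z^{d^*}$. To check that the resulting functions are admissible, one needs the proportion of lattice points of the ball that lie in a coordinate hyperplane. In [3, 4] this comes from asymptotic equivalents for two lattice counts, obtained by contour integration of powers of Jacobi's $\theta$-function. Fano's lemma and a Kullback–Leibler bound then finish the argument. We know of no later proof that avoids these steps.

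The present paper reproves both theorems. Its main points are the following.

- **The proportion need not be computed.** We put the missing energy of each variable on one deterministic coefficient. The cost of a frequency $r$ then changes from $r^2$ to $\max(r^2,1)$, and on a ball for this cost admissibility follows from symmetry.
- **One bound gives both parts of the converse.** It is nonasymptotic and has an integer parameter $q$. The two parts correspond to $q=0$ and $q=d^*-2$.
- **A crude count is enough.** The new ball contains exponentially more points than the old one, as the law of large numbers shows.
- **One Chernoff bound controls both errors of the estimator.** This shortens the proof of the sufficient condition, although the gain is smaller than for the converse.

Several ingredients are borrowed. The estimator, its truncation and union bound, and the use of random signs in this problem come from [4]. The Laplace transform method for $\chi^2$ variables is that of Laurent and Massart [12] and Birgé [2]. The second-moment computation for random signs is classical in the work of Ingster [9], and the $\chi^2$ substitute for Fano's lemma can be found in Guntuboyina [8]. Revealing part of the support is a known device in sparse linear regression [14]. Counting by exponential tilting goes back to Cramér; for lattice points see Mazo and Odlyzko [13], Elkies, Odlyzko and Rush [7] and, recently, Dai, Gujjar and Stephens-Davidowitz [6]. What we add is the modified cost and the construction based on it. Every borrowed step is proved below.

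Section 2 fixes the notation and Section 3 states the sufficient condition. Section 4 compares the two lattice counts, and Section 5 contains the converse. Section 6, which is not needed for the main theorems, gives the sharp constant. Section 7 concludes. The proofs are in the Appendix.

## 2. The model and the assumptions

Let $(\varphi_{\mathbf k})_{\mathbf k\in\mathbb Z^d}$ be the real trigonometric basis of $L^2([0,1]^d)$. Thus $\varphi_{\mathbf 0}=1$, and if the first nonzero entry of $\mathbf k$ is positive, then $\varphi_{\mathbf k}(\mathbf x)=\sqrt2\cos(2\pi\mathbf k\cdot\mathbf x)$ and $\varphi_{-\mathbf k}(\mathbf x)=-\sqrt2\sin(2\pi\mathbf k\cdot\mathbf x)$. Observing $f=\sum\theta_{\mathbf k}\varphi_{\mathbf k}$ in Gaussian white noise amounts to observing
$$
y_{\mathbf k}=\theta_{\mathbf k}+n^{-1/2}\xi_{\mathbf k},\qquad \mathbf k\in\mathbb Z^d,
$$
with independent standard Gaussian $\xi_{\mathbf k}$. Put
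$$
Q_j=\sum_{\mathbf k:\,k_j\ne0}\theta_{\mathbf k}^2,\qquad J=J_f=\{j:Q_j>0\},\qquad s=|J|.
$$
The set $J$ of relevant variables is to be estimated. Note that $\theta_{\mathbf k}=0$ unless $\operatorname{supp}\mathbf k\subset J$. For $1\le d^*\le d$ and $\kappa,L>0$, we work under the assumption of [4].

**[C1$(\kappa,L)$]** We have $s\le d^*$, and every $j\in J$ satisfies $Q_j\ge\kappa$ and $\sum_{\mathbf k}k_j^2\theta_{\mathbf k}^2\le L$.

We write $\vartheta=L/\kappa$ and assume $\vartheta\ge1$, since otherwise only constant functions satisfy [C1]. The conditions of [4] involve the count
$$
N(\ell,\gamma)=\operatorname{Card}\{\mathbf k\in\mathbb Z^\ell:\ \|\mathbf k\|_2^2\le\gamma\ell,\ k_1\ne0\}.
$$

## 3. Consistent estimation by multiple testing

Fix $\tau>0$ and $A>1$. For $j\in I\subset\{1,\dots,d\}$ with $|I|\le d^*$, define
$$
S_I^j=\{\mathbf k:\ j\in\operatorname{supp}\mathbf k\subset I,\ \|\mathbf k\|_2^2\le(1+\tau)\vartheta|I|\},
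\qquad
\widehat Q_I^j=\sum_{\mathbf k\in S_I^j}\Big(y_{\mathbf k}^2-\frac1n\Big).
$$
If $|I|=\ell$, this block has $N_\ell=N(\ell,(1+\tau)\vartheta)\ge1$ elements. Set
$$
x=Ad^*\log(2ed/d^*),\qquad \lambda_\ell=\frac{2\sqrt{N_\ell\,x}+2x}{n},\qquad\lambda_0=0.
$$
The estimator of [4] is
$$
\widehat J_n=\{j:\ \widehat Q_I^j\ge\lambda_{|I|}\text{ for some }I\ni j\text{ with }|I|\le d^*\}.
$$

**Theorem 1.** *If* [C1$(\kappa,L)$] *holds and $4\lambda_s\le\kappa\tau/(1+\tau)$, then*
$$
\mathbf P_f(\widehat J_n\ne J)\le(2ed/d^*)^{-(A-1)d^*}.
$$

Theorem 1 of [4] bounds $\mathbf P_f(\widehat J_n\not\supset J)$ by twice this quantity and $\mathbf P_f(\widehat J_n\neq J)$ by three times it. Both bounds follow.

## 4. Comparing two counts of lattice points

For $0<z<1$, let $h(z)=\sum_{r\in\mathbb Z}z^{r^2}$, and let $\eta$ be a random integer with
$$
\mathbf P(\eta=r)=z^{r^2}/h(z). \tag{1}
$$
The function $m(z)=\mathbf E\eta^2=zh'(z)/h(z)$ is continuous. It is strictly increasing because $zm'(z)=\operatorname{Var}(\eta^2)>0$. It tends to $0$ as $z\to0$. It tends to $\infty$ as $z\to1$, because no atom of (1) exceeds $1/h(z)\to0$.

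Hence for each $\gamma>0$ there is a unique $z_\gamma$ with $m(z_\gamma)=\gamma$. This is the point $z_\gamma$ of [4], the critical point of $\mathsf l_\gamma(z)=\log h(z)-\gamma\log z$. The converse in [4] concerns values of $\gamma$ such that
$$
\gamma\Big(1+\frac1{h(z_\gamma)-1}\Big)\le\vartheta. \tag{2}
$$

Our construction uses a different ball. Define
$$
c(r)=\max(r^2,1),\qquad
B(q,\vartheta)=\Big\{\mathbf k\in\mathbb Z^q:\ \sum_{i=1}^qc(k_i)\le\vartheta q\Big\},\qquad
K(q,\vartheta)=|B(q,\vartheta)|.
$$
For $q=0$, the ball consists of the empty vector and $K=1$. The following comparison is the only information about lattice points needed for the main theorems.

**Proposition 1.** *If $\gamma>0$ satisfies* (2), *there is $s_0=s_0(\gamma,\vartheta)\ge2$ such that*
$$
K(\ell-2,\vartheta)\ge \ell\,N(\ell,\gamma)\qquad\text{for all }\ell\ge s_0.
$$

## 5. Tightness of the conditions

Let
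$$
R_n=\inf_{\widetilde J}\sup_f\mathbf P_f(\widetilde J\ne J_f),
$$
where the infimum is over all estimators and the supremum is over the functions satisfying [C1$(\kappa,L)$] with exactly $d^*$ relevant variables.

The idea is to reveal $q$ relevant variables and hide the others. The revealed variables spread the energy of the hidden ones over $K(q,\vartheta)$ coefficients. A larger $q$ makes the signal harder to detect but leaves fewer candidate sets.

**Proposition 2.** *For an integer $0\le q<d^*$, put*
$$
M=\binom{d-q}{d^*-q},\qquad D=\min\Big\{n\kappa,\ \frac{(n\kappa)^2}{K(q,\vartheta)}\Big\}.
$$
*Then*
$$
R_n\ge1-\frac1M-\sqrt{\frac{e^D-1}{M}}.
$$

Two choices of $q$ give the converse.

**Theorem 2.** *Let $\binom d{d^*}\ge3$ and $\alpha\in(0,1/2)$. Then $R_n\ge\frac12-\alpha$ in each of the following cases.*

(i) *Some $\gamma>0$ satisfies* (2), *$d^*\ge s_0(\gamma,\vartheta)$, and*
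$$
\frac{N(d^*,\gamma)\,d^*\log(d/d^*)}{n^2}\ge\frac{\vartheta}{\alpha\gamma}\,\kappa^2 .
$$

(ii) *$d^*\log(d/d^*)/n\ge\kappa/\alpha$.*

Theorem 2 of [4] is the case where $\gamma$ is the largest integer satisfying (2). Here $\gamma$ need not be an integer, and equality in (2) requires no separate treatment.

## 6. The sharp constant

When $d^*$ is of order $\log n$, the sufficient and necessary constants in [4] are close but different. The ball $B(q,\vartheta)$ closes this gap, since it can also be used in the estimator. Define
$$
H(\vartheta)=\inf_{0<z<1}\big\{\log\big(h(z)-1+z\big)-\vartheta\log z\big\}.
$$

**Theorem 3.** *Fix $L>\kappa>0$, and let $d^*\to\infty$ as $n\to\infty$, with $d>d^*$.*

(a) *If $\log\log d=o(\log n)$ and $\limsup d^*/\log n<2/H(\vartheta)$, some estimator is consistent uniformly over* [C1$(\kappa,L)$].

(b) *If $\liminf d^*/\log n>2/H(\vartheta)$, then $R_n\to1$.*

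Since $h(z)-1+z<h(z)$, we have $H(\vartheta)<\mathsf l_\vartheta(z_\vartheta)$. So (a) strictly improves the constant $2/\mathsf l_\vartheta(z_\vartheta)$ of [4, Corollary 3]. For $\vartheta=2$, the results of [4] place the critical ratio between about $1.13$ and $1.41$, and numerically $2/H(2)\approx1.18$.

## 7. Concluding remarks

The two regimes of [4] can be read from the statements above. For fixed $d^*$, Theorem 1 and Theorem 2(ii) put the boundary at $\log d\asymp n$. For growing $d^*$, the counts are exponential in the dimension: $N(\ell,\gamma)\le e^{\ell\,\mathsf l_\gamma(z_\gamma)}$ by (5) below, and $K(q,\vartheta)\ge3^q$. For polynomial $d$, the boundary is therefore $d^*\asymp\log n$.

We have not rederived the asymptotic equivalents for lattice counts in [4, Proposition 2], which the main theorems turn out not to need. Nor have we treated the extension to regression with random design given in [4].

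## Appendix A. Proof of Theorem 1

**Lemma 1.** *Let $N\ge1$, $x>0$ and $\Lambda=2\sqrt{Nx}+2x$. Let $W=\sum_{i=1}^N\big((a_i+\xi_i)^2-1\big)$ with independent standard Gaussian $\xi_i$, and put $\mu=\sum_i a_i^2$. If $\mu=0$, then $\mathbf P(W\ge\Lambda)\le e^{-x}$. If $\mu\ge4\Lambda$, then $\mathbf P(W\le\Lambda)\le e^{-x}$.*

*Proof.* For $|u|<1/2$, a Gaussian integral and the power series of the logarithm give
$$
\log\mathbf Ee^{uW}=N\Big(-u-\frac12\log(1-2u)\Big)+\frac{u\mu}{1-2u}\le\frac{Nu^2}{1-2|u|}+\frac{u\mu}{1-2u}.
$$
Take $t=\sqrt x/(\sqrt N+2\sqrt x)<1/2$, for which $Nt^2/(1-2t)=t\sqrt{Nx}=t\Lambda-x$. If $\mu=0$, Markov's inequality with $u=t$ gives
$$
\mathbf P(W\ge\Lambda)\le e^{-t\Lambda}e^{t\Lambda-x}=e^{-x}.
$$
If $\mu\ge4\Lambda$, then $t\mu/(1+2t)\ge2t\Lambda$, and $u=-t$ gives
$$
\mathbf P(W\le\Lambda)\le e^{t\Lambda}e^{t\Lambda-x}e^{-2t\Lambda}=e^{-x}.\qquad\square
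$$

We turn to the theorem. By [C1], $\sum_{\mathbf k}\|\mathbf k\|_2^2\theta_{\mathbf k}^2\le sL$. The frequencies with $\|\mathbf k\|_2^2>(1+\tau)\vartheta s$ therefore carry energy at most $\kappa/(1+\tau)$, so that
$$
\sum_{\mathbf k\in S_J^j}\theta_{\mathbf k}^2\ge\frac{\kappa\tau}{1+\tau}\ge4\lambda_s\qquad\text{for all } j\in J. \tag{3}
$$

Call a pair $(j,I)$, with $j\in I$ and $|I|\le d^*$, *bad* if either

- $j\notin J$ and $\widehat Q_I^j\ge\lambda_{|I|}$, or
- $I=J$ and $\widehat Q_I^j<\lambda_s$.

If no pair is bad, then $\widehat J_n=J$. Apply Lemma 1 to $W=n\widehat Q_I^j$, with $\Lambda=n\lambda_{|I|}$. We have $\mu=0$ when $j\notin J$, and $\mu\ge4\Lambda$ by (3) when $I=J$. So each pair is bad with probability at most $e^{-x}$. The number of pairs is
$$
\sum_{\ell\le d^*}\ell\binom d\ell\le d^*\Big(\frac d{d^*}\Big)^{d^*}\Big(1+\frac{d^*}d\Big)^d\le\Big(\frac{2ed}{d^*}\Big)^{d^*},
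$$
and the union bound completes the proof. $\square$

## Appendix B. Proof of Proposition 1

Under the law (1), we have $\mathbf Ec(\eta)=m(z)+1/h(z)$. At $z=z_\gamma$,
$$
\gamma=\mathbf E\eta^2>\mathbf P(\eta\neq0)=\frac{h(z_\gamma)-1}{h(z_\gamma)}.
$$
Thus $1/h(z_\gamma)<\gamma/(h(z_\gamma)-1)$, and (2) gives the strict inequality $\mathbf Ec(\eta)<\vartheta$. Increasing $z$ slightly, we can fix $z\in(z_\gamma,1)$ and $\gamma'>\gamma$ such that
$$
\mathbf Ec(\eta)<\vartheta\qquad\text{and}\qquad\mathbf E\eta^2>\gamma'.
$$

Let $\eta_1,\eta_2,\dots$ be independent copies of $\eta$. By the law of large numbers, for large $\ell$, with probability at least $1/2$ the vector $(\eta_1,\dots,\eta_{\ell-2})$ belongs to $B(\ell-2,\vartheta)$ and has squared norm at least $\gamma'\ell$. Each such value has probability at most $z^{\gamma'\ell}h(z)^{2-\ell}$. Hence
$$
K(\ell-2,\vartheta)\,z^{\gamma'\ell}h(z)^{2-\ell}\ge1/2. \tag{4}
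$$
On the other hand, $(\eta_1,\dots,\eta_\ell)$ takes each value counted by $N(\ell,\gamma)$ with probability at least $z^{\gamma\ell}h(z)^{-\ell}$. So, for any $z\in(0,1)$,
$$
N(\ell,\gamma)\,z^{\gamma\ell}h(z)^{-\ell}\le1. \tag{5}
$$
Together, (4) and (5) give
$$
K(\ell-2,\vartheta)\ge\frac{z^{-(\gamma'-\gamma)\ell}}{2h(z)^2}\,N(\ell,\gamma).
$$
The fraction grows exponentially, so it exceeds $\ell$ for large $\ell$. $\square$

## Appendix C. Proof of Proposition 2

*The functions.* Write $B=B(q,\vartheta)$ and $K=|B|$. Since $B$ is invariant under permutations of coordinates, the proportion $p$ of its points with $k_i=0$ does not depend on $i\le q$. Its value plays no role.

Let $I$ range over the $M$ subsets of $\{q+1,\dots,d\}$ of size $d^*-q$. For $\mathbf k\in B$, let $(\mathbf k,I)\in\mathbb Z^d$ be the vector that equals $\mathbf k$ on the first $q$ coordinates, $1$ on $I$, and $0$ elsewhere. With $\mathbf e_i$ the canonical basis vectors and $\omega\in\{\pm1\}^B$, define
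$$
f_0=\sqrt{\kappa p}\,\sum_{i=1}^q\varphi_{\mathbf e_i},\qquad
f_{I,\omega}=f_0+\sqrt{\frac\kappa K}\,\sum_{\mathbf k\in B}\omega_{\mathbf k}\varphi_{(\mathbf k,I)} .
$$
(For $q=0$, take $f_0=0$.) All these frequencies are distinct, because $I\ne\emptyset$.

For $j\in I$, both sums in [C1] equal $\kappa\le L$. For $i\le q$, we have $Q_i=\kappa p+\kappa(1-p)=\kappa$, and by symmetry the smoothness sum is
$$
\kappa p+\frac\kappa K\sum_{\mathbf k\in B}k_i^2=\frac\kappa K\sum_{\mathbf k\in B}c(k_i)=\frac\kappa K\sum_{\mathbf k\in B}\frac1q\sum_{l=1}^qc(k_l)\le\kappa\vartheta=L .
$$
Thus $f_{I,\omega}$ satisfies [C1], and its set of relevant variables is $J_I=\{1,\dots,q\}\cup I$, of size $d^*$.

*The second moment.* Let $\mathbb P_0$ be the law of the data under $f_0$. Let $\mathbb P_I$ be their law under $f_{I,\omega}$ with $\omega$ uniformly distributed. With $a^2=n\kappa/K$,
$$
Z_I=\frac{d\mathbb P_I}{d\mathbb P_0}=\prod_{\mathbf k\in B}e^{-a^2/2}\cosh\big(a\sqrt n\,y_{(\mathbf k,I)}\big).
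$$
Under $\mathbb P_0$ the variables $\sqrt n\,y_{(\mathbf k,I)}$ are independent standard Gaussian. For such a variable $\xi$,
$$
e^{-a^2}\,\mathbf E\cosh^2(a\xi)=e^{-a^2}\,\frac{1+e^{2a^2}}2=\cosh(a^2).
$$
Since $\cosh u\le e^{\min(u,u^2)}$ for $u\ge0$, it follows that $\mathbb E_0(Z_I-1)^2=\cosh(a^2)^K-1\le e^D-1$.

*The risk.* For any estimator $\widetilde J$, the events $E_I=\{\widetilde J=J_I\}$ are disjoint. By the Cauchy–Schwarz inequality,
$$
\mathbb P_I(E_I)=\mathbb P_0(E_I)+\mathbb E_0\big[(Z_I-1)\mathbf 1_{E_I}\big]\le\mathbb P_0(E_I)+\sqrt{(e^D-1)\,\mathbb P_0(E_I)}.
$$
Average over $I$, using $\sum_I\mathbb P_0(E_I)\le1$ and the concavity of the square root. The mean probability of success is then at most $1/M+\sqrt{(e^D-1)/M}$. The maximal probability of error is at least its mean, which proves the claim. $\square$

## Appendix D. Proof of Theorem 2

It suffices to find $q$ for which $M\ge3$ and $D\le\alpha\log M$. Indeed, convexity of $\alpha\mapsto M^\alpha$ on $[0,1/2]$ then gives
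$$
\frac{e^D-1}M\le\frac{M^\alpha-1}{M}\le2\alpha\,\frac{\sqrt M-1}M\le\frac\alpha2 .
$$
As $\sqrt{\alpha/2}\le\alpha+1/8$, Proposition 2 yields $R_n\ge1-\frac13-\frac18-\alpha>\frac12-\alpha$.

For (ii), take $q=0$. Then $M=\binom d{d^*}\ge3$, and
$$
D\le n\kappa\le\alpha d^*\log(d/d^*)\le\alpha\log M.
$$

For (i), take $q=d^*-2$. Since $d>d^*$, the number $M=\binom{d-d^*+2}2$ satisfies $M\ge3$ and $M\ge d-d^*+1\ge d/d^*$. By Proposition 1, the hypothesis of (i), and $\gamma\le\vartheta$,
$$
D\le\frac{(n\kappa)^2}{d^*N(d^*,\gamma)}\le\frac{\alpha\gamma}\vartheta\log(d/d^*)\le\alpha\log M.\qquad\square
$$

## Appendix E. Proof of Theorem 3

*Counting.* Put $g(z)=\sum_rz^{c(r)}=h(z)-1+z$. The function $H$ is an infimum of affine functions, and $H\geq\log3$ on $[1,\infty)$ because $g(z)\ge3z$. So $H$ is concave and continuous on $(1,\infty)$.

We repeat Appendix B with the law $\mathbf P(\eta=r)=z^{c(r)}/g(z)$. As in (5), $K(q,\vartheta)z^{\vartheta q}g(z)^{-q}\le1$ for every $z$.

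The mean $\mathbf Ec(\eta)$ is continuous in $z$, with limits $1$ at $z=0$ and $\infty$ at $z=1$. Given $1<\beta<\vartheta$, choose $z$ with $\beta<\mathbf Ec(\eta)<\vartheta$. As in (4), $K(q,\vartheta)z^{\beta q}g(z)^{-q}\ge1/2$ for large $q$, whence $K(q,\vartheta)\ge\frac12e^{qH(\beta)}$. Letting $\beta\uparrow\vartheta$, we obtain, for every $\vartheta>1$,
$$
K(q,\vartheta)\le e^{qH(\vartheta)},\qquad \lim_{q\to\infty}q^{-1}\log K(q,\vartheta)=H(\vartheta). \tag{6}
$$

*Proof of* (b). Apply Proposition 2 with $q=d^*-\lceil\sqrt{d^*}\rceil$. Then $M\ge\lceil\sqrt{d^*}\rceil+1\to\infty$. By (6), $D\le(n\kappa)^2/K(q,\vartheta)\to0$. Hence $R_n\to1$.

*Proof of* (a). Put $\vartheta'=1+(1+\tau)(\vartheta-1)$, with $\tau>0$ so small that $\limsup d^*/\log n<2/H(\vartheta')$. In the estimator of Section 3, take $A=2$ and use the blocks
$$
S_I^j=\{\mathbf k:\ j\in\operatorname{supp}\mathbf k\subset I,\ (k_i)_{i\in I}\in B(|I|,\vartheta')\},
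$$
with $N_\ell$ now denoting their cardinality when $|I|=\ell$.

Since $c(r)-1=r^2-\mathbf 1_{\{r\ne0\}}$, assumption [C1] gives
$$
\sum_{\mathbf k}\theta_{\mathbf k}^2\sum_{i\in J}\big(c(k_i)-1\big)\le s(L-\kappa).
$$
The inner sum is nonnegative, and it exceeds $(\vartheta'-1)s$ when $(k_i)_{i\in J}\notin B(s,\vartheta')$. Those frequencies thus carry energy at most $(L-\kappa)/(\vartheta'-1)=\kappa/(1+\tau)$. This is the first inequality in (3).

Moreover $x=n^{o(1)}$, and (6) gives $N_\ell\le e^{d^*H(\vartheta')}\le n^{2-\varepsilon}$ for some $\varepsilon>0$, all $\ell\le d^*$ and all large $n$. So $\max_\ell\lambda_\ell\to0$, and the second inequality in (3) eventually holds. The rest of Appendix A applies unchanged and bounds the probability of error by $(2e)^{-d^*}\to0$. $\square$
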